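\documentclass[a4paper,UKenglish]{lipics-v2018}

\usepackage{microtype}
\title{Bipartite Matchings with Floating-Point Costs in Sublinear Parallel Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Bipartite Matchings in Sublinear Parallel Time}
\authorrunning{Claude}
\Copyright{Claude}
\subjclass{Theory of computation $\rightarrow$ Parallel algorithms}
\keywords{assignment problem, parallel algorithms, rank-maximal matching}
\nolinenumbers
\hideLIPIcs

\newcommand{\OO}{\mathcal O}
\newcommand{\Ot}{\tilde{\mathcal O}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
The assignment problem asks for a perfect matching of minimum cost in a bipartite graph with $n$ vertices on each side.
Polynomially many processors solve it in polylogarithmic time if the costs are small integers.
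For exponentially large costs no bound of the form $n^{1-\Omega(1)}$ has been known, even if every cost is a power of two.
We obtain such a bound for floating-point costs with unrestricted exponents.
Our algorithm constructs a series of closely related matching instances, the last of which has a small separator.
The solution of each instance is derived from that of its successor by a few shortest alternating paths.
Specifically, if each cost is a sum of at most $b$ signed powers of two, we compute an exact solution in randomized parallel time $\Ot(b^{1/11}n^{10/11})$ with polynomially many processors.
This yields time $\Ot(n^{10/11})$ for rank-maximal matchings, lexicographically first perfect matchings and lexicographic bottleneck assignments in bipartite graphs, and for lexicographically first maximal matchings in arbitrary graphs.
\end{abstract}

\section{Introduction}
The assignment problem asks for a perfect matching of minimum total cost in a bipartite graph.
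Many of its applications involve costs of very different magnitudes.
An example is the allocation of posts to applicants, where first choices take strict priority over second choices, and so on.
The resulting \emph{rank-maximal matchings}~\cite{IKMMP06} are optimal for costs that grow exponentially with the priority.
The same holds for lexicographically first perfect matchings and for lexicographic bottleneck assignments~\cite{BR91}.
In all these cases a cost is a floating-point number with a short mantissa and a large exponent.

The parallel complexity of such instances is a long-standing question.
We consider graphs with $n$ vertices on each side, $m$ edges and integral costs of absolute value at most $C$, and we allow polynomially many processors.
Karp, Upfal and Wigderson~\cite{KUW86} and Mulmuley, Vazirani and Vazirani~\cite{MVV87} showed that the problem is in \textsf{RNC} if $C$ is polynomial in $n$.
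For large costs it is neither known to be in \textsf{RNC} nor to be \textsf{P}-complete, cf.\ the open problems in~\cite{GHR95}.
We summarize the two kinds of upper bounds that are available.

The first kind is based on cost scaling.
It includes the deterministic bounds $\Ot(n^{2/3}\log C)$ of Goldberg, Plotkin and Vaidya~\cite{GPV93} and $\Ot(\sqrt m\log C)$ of Goldberg et al.~\cite{GPST92}, and the randomized bound $\Ot(\log C)$ of Orlin and Stein~\cite{OS93}.
These algorithms process the bit positions one after another.
In the applications above there may be $n$ or even $n^2$ relevant positions.
The second kind does not depend on $C$ and performs $n$ successive shortest path computations~\cite{EK72}, which takes time $\Ot(n)$.
Recent progress on such algorithms concerns the trade-off between work and time~\cite{KNS26} and keeps the $n$ successive steps.
To the best of our knowledge, $\Ot(\min\{n,\log C\})$ is the best known time bound, even if all costs are powers of two.

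Polylogarithmic time is not expected for this case.
It contains the lexicographically first maximal matching problem, which is complete for the class \textsf{CC} defined by comparator circuits~\cite{MS92}, and \textsf{CC} is conjectured to be incomparable with \textsf{NC}~\cite{CFL14}.
For this special problem the stable matching algorithm of Feder, Megiddo and Plotkin~\cite{FMP00} needs time $\Ot(\sqrt m)$, which is again $\Ot(n)$ in dense graphs.
We study whether the linear bound can be improved by a polynomial factor.

\subparagraph{Our contribution.}
We answer this question affirmatively for floating-point costs.
If each cost is a sum of at most $b$ signed powers of two, we solve the assignment problem exactly in time $\Ot(b^{1/11}n^{10/11})$.
All the problems named above are thereby solved in time $\Ot(n^{10/11})$.
The bound is $n^{1-\Omega(1)}$ whenever $b\leq n^{1-\Omega(1)}$, regardless of the exponents.
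We obtain no improvement for arbitrary binary costs, where $b$ may exceed $n$, and we do not optimize the number of processors.

One step of our algorithm resembles the way in which Droschinsky, Kriege and Mutzel~\cite{DKM18} compare unrooted trees, see also~\cite{Chung87,KLST97}.
Among matching instances that differ in a single vertex, they solve only one from scratch and derive each of the others by one alternating path.
In parallel, such a step takes polylogarithmic time however large the costs are.
In their work the related instances are given by the input trees.
We construct them: in each iteration we add a few vertices, and in exchange we may delete edges that meet a constant fraction of the short walks.
Eventually the graph has a small separator.

To select these edges we compute a probability distribution over the dual values of each vertex, subject to conditions that involve only the order of these values.
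The time for this step depends on the logarithm of the number of candidate values and not on their range.
It combines the view of dual solutions as stable outcomes~\cite{SS71} with multiplicative weights~\cite{FS97} and with the quantile rounding of fractional stable matchings by Teo and Sethuraman~\cite{TS98}.

\section{Preliminaries}
\label{sec:prel}
Let $G=(U\sqcup V,E)$ be a bipartite graph with costs $c:E\to\mathbb Z$.
We call the vertices in $U$ \emph{rows} and those in $V$ \emph{columns}, and we write an edge as $uv$ with $u\in U$.
A vertex not covered by a matching is \emph{free}.
An \emph{optimal assignment} is a perfect matching $M$ of minimum cost $c(M):=\sum_{e\in M}c(e)$.
For weights $w:E\to\mathbb Z$, a \emph{maximum weight matching} (MWM) maximizes $w(M)$ among all matchings.

A \emph{walk} may repeat vertices and edges.
Its \emph{alternating cost} $c(P)$ is the sum of $c(uv)$ over its steps from a row to a column, minus the corresponding sum over its steps from a column to a row.
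Reversing a walk negates its alternating cost.
A \emph{potential} is a function $p:U\cup V\to\mathbb R$ with $p_v\leq p_u+c(uv)$ for all $uv\in E$.
An edge is \emph{tight} if equality holds.
We write $[A]$ for the indicator of a statement $A$.

An integer is \emph{$b$-sparse} if it is a sum of at most $b$ terms $\pm2^e$ with integers $e\geq0$.
The costs are given in this form, with exponents less than $L$.
\emph{Time} refers to a randomized PRAM with a number of processors polynomial in $nbL$, and $\Ot$ hides factors polylogarithmic in $nbL$.
In particular, sorting, arithmetic on integers of polynomial length, and powers of matrices in the ordinary and in the $(\min,+)$ sense take time $\Ot(1)$.

Each randomized routine below has an outcome that can be checked and succeeds with constant probability.
We run polynomially many independent copies, take a successful one, and repeat if there is none.
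Hence all results are correct, and the time bounds hold with high probability.
The outcome of the following routine is checked by searching for an improving alternating path or cycle.

\begin{lemma}[\cite{KUW86,MVV87}]
\label{lem:rnc}
An MWM in a bipartite graph with polynomially bounded integral weights can be computed in time $\Ot(1)$.
\end{lemma}

\section{Solving Related Matching Instances}
\label{sec:related}
In this section we state a repair step similar to the one in~\cite{DKM18}.
It rests on the classical exchange argument for shortest augmenting paths~\cite{EK72}.

\begin{definition}[Extreme Matching]
A matching is \emph{extreme} if it has minimum cost among all matchings covering exactly the same vertices.
\end{definition}

Every subset of an extreme matching is extreme.
Moreover, the property depends only on the subgraph induced by the covered vertices.
It is thus preserved when we insert or remove free vertices, or change the costs of their edges.

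\begin{lemma}
\label{lem:repair}
Let $G$ have a perfect matching.
From an extreme matching with $k$ free rows we can compute an optimal assignment in time $\Ot(k)$.
\end{lemma}
\begin{proof}
Let $M$ be extreme and not perfect.
Direct each edge $uv\notin M$ from $u$ to $v$ with length $c(uv)$, and each edge $uv\in M$ from $v$ to $u$ with length $-c(uv)$.
Directed cycles contain only covered vertices, so none is negative.
Since $G$ has a perfect matching, there is a path from a free row to a free column.
We find a shortest such path $P$ by repeated $(\min,+)$ squaring, preferring fewer edges in case of ties.

Let $M'$ cover the same vertices as $M\oplus P$.
Then $M\oplus M'$ consists of one augmenting path, which is not shorter than $P$, and of cycles, which are not negative.
Hence $c(M')\geq c(M\oplus P)$, and $M\oplus P$ is extreme.
We perform $k$ such steps.
\end{proof}

Starting from the empty matching we obtain the known bound $\Ot(n)$.

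\section{Stable Profiles}
\label{sec:profiles}
We first introduce a relaxation of the optimality conditions that is insensitive to the magnitude of the costs.
We then show how to solve it and prove a property of its solutions.

Throughout this section $G$ has $N$ rows, $N$ columns, a perfect matching and $b$-sparse costs.
Let $1/N\leq\eps\leq1/512$ and $\eta:=256\eps$.
We are further given a set $W$ of at least $N/8$ rows.
Each $u\in W$ has an \emph{anchor} $a_u$, which is a signed sum of at most $1/\eps$ edge costs.

\subparagraph{Offers.}
An \emph{offer} of a row $u$ is a triple $(v,q,\beta)$ consisting of a neighbor $v$, a \emph{price} $q\in\mathbb Z$ and a \emph{volume} $\beta$.
It proposes to use the edge $uv$, with potential $q$ at $u$ and $q+c(uv)$ at $v$.
For $u\notin W$ we require $\beta=1$.
For $u\in W$ we require
\[
\beta=1+\eta\ \text{ and }\ q\geq a_u,\qquad\text{or}\qquad \beta=1-\eta\ \text{ and }\ q\leq a_u .
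\]
These volumes will keep the prices from drifting away from the anchors in a common direction.

A \emph{profile} assigns to each row $u$ a finitely supported distribution over its offers.
We denote probability and expectation under this distribution by $\Pr_u$ and $\Ex_u$.
For a row $u$, a column $v$ and $x\in\mathbb R$ let
\[
F_u(x):={\Pr}_u(q>x),\qquad
F_v(x):=\sum_{u:\,uv\in E}\Ex_u\bigl(\beta\cdot[\text{the offer goes to $v$ and } q+c(uv)>x]\bigr).
\]
These functions are nonincreasing and depend only on $\lfloor x\rfloor$.
If $p$ is a potential, then $q>p_u$ implies $q+c(uv)>p_v$.
Therefore every profile satisfies
\begin{equation}
\label{eq:pot}
\sum_{u\in U}\Ex_u\bigl(\beta\cdot[q>p_u]\bigr)\leq\sum_{v\in V}F_v(p_v).
\end{equation}

\begin{definition}[Test; Stable Profile]
A \emph{test} consists of a matching $M$, a real number $x_{uv}$ for each $uv\in M$, and a bit $\iota\in\{0,1\}$.
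Its \emph{value} on a profile is
\[
\sum_{uv\in M}\bigl(F_v(x_{uv}+c(uv))-F_u(x_{uv})\bigr)+\iota\cdot\Bigl(N-\sum_{u\in U}\Ex_u(\beta)\Bigr).
\]
A profile is \emph{stable} if every test has value at most $\eps N$.
\end{definition}

\begin{theorem}
\label{thm:profile}
A stable profile of polynomial support can be computed in time $\Ot(b/\eps^3)$.
\end{theorem}

The proof needs three lemmas.
The first shows that sparse prices suffice, the second allows us to sample them, and the third is a standard regret bound.

\subparagraph{A reference solution.}
The following linear program is used only in the analysis.
Minimize $\sum_{uv\in E}c(uv)f_{uv}+\sum_{u\in W}a_ud_u$ subject to
\[
f\geq0,\qquad \sum_{u}f_{uv}=1\ \ (v\in V),\qquad \sum_{v}f_{uv}=d_u\ \ (u\in U),
\]
where $1-\eta\leq d_u\leq1+\eta$ for $u\in W$ and $d_u=1$ otherwise.
It is feasible, because $G$ has a perfect matching.
Fix an optimal solution $(f,d)$ and note that $\sum_ud_u=N$.
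By complementary slackness there is a potential $p^*$ such that all edges with $f_{uv}>0$ are tight and, for all $u\in W$,
\begin{equation}
\label{eq:cs}
d_u<1+\eta\ \Rightarrow\ p^*_u\leq a_u,\qquad\qquad d_u>1-\eta\ \Rightarrow\ p^*_u\geq a_u .
\end{equation}
Let $K:=\lceil8/\eps\rceil$ and $D:=3Kb+1$.
Let $C\geq1$ bound the absolute values of the costs, and let $\Lambda$ be the smallest power of two with $\Lambda\geq3KC$.

\begin{lemma}
\label{lem:exist}
There is a profile on which every test has value at most $\eps N/8$, and whose prices are $D$-sparse and of absolute value at most $2\Lambda$.
\end{lemma}
\begin{proof}
Let $A:=\{u\in W\mid d_u<1+\eta\}$.
Set $q^0_u:=a_u$ for $u\in A$ and $q^0_u:=\Lambda$ for all other rows.
We perform $K$ rounds of the Bellman--Ford algorithm,
\begin{equation}
\label{eq:bf}
q^{j}_{u'}:=\min\{q^{j-1}_u+c(uv)-c(u'v)\mid uv\in E,\ f_{u'v}>0\}\qquad(1\leq j\leq K).
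\end{equation}
The choice $u=u'$ shows $q^j_{u'}\leq q^{j-1}_{u'}$.
In particular, $q^j_u\leq a_u$ for $u\in A$.

Each $q^j_u$ is the sum of an initial value $q^0_{u_0}$ and $2j$ signed costs.
This gives the claimed sparsity and size.
If $u_0\notin A$, then $q^j_u\geq\Lambda-2KC\geq KC$, which is at least every anchor.
If $u_0\in A$, then $q^j_u\geq p^*_u$.
Indeed, $q^0_{u_0}\geq p^*_{u_0}$ by~\eqref{eq:cs}, and each step of~\eqref{eq:bf} satisfies $p^*_u+c(uv)-c(u'v)\geq p^*_v-c(u'v)=p^*_{u'}$.
With~\eqref{eq:cs} we conclude that $q^j_u\geq a_u$ for all $u\in W$ with $d_u>1-\eta$.

Each row $u$ now makes three independent choices.
It selects $v$ with probability $f_{uv}/d_u$, and the price $q^j_u$ for a uniform $j\in\{1,\ldots,K\}$.
If $u\in W$, it selects $\beta\in\{1-\eta,1+\eta\}$ with mean $d_u$.
By the above inequalities all offers of positive probability are valid.
The expected volumes sum to $N$.
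For each edge $uv$ and each $x$ we obtain from~\eqref{eq:bf}
\begin{align*}
F_v(x+c(uv))&=\sum_{u'}f_{u'v}\,{\Pr}_j\bigl(q^j_{u'}+c(u'v)>x+c(uv)\bigr)\\
&\leq{\Pr}_j\bigl(q^{j-1}_u>x\bigr)\leq F_u(x)+1/K .
\end{align*}
Thus every test has value at most $N/K\leq\eps N/8$.
\end{proof}

\begin{lemma}
\label{lem:prices}
There is a set $X\subset\mathbb Z$ with $\log|X|=\Ot(D)$ that contains all $D$-sparse integers of absolute value at most $2\Lambda$.
For a given interval $I$ we can compute $|X\cap I|$ and sample uniformly from $X\cap I$ in time $\Ot(1)$.
\end{lemma}
\begin{proof}
Let $2^h=4\Lambda$.
Write each $z\in\{0,\ldots,2^{h+1}-1\}$ with $h+1$ bits, preceded by an additional zero.
A \emph{change} is a pair of adjacent bits that differ.
Let $X$ consist of the numbers $z-2^h$ such that $z$ has at most $2D+2$ changes.
Since $z$ is determined by the positions of its changes, $|X|\leq(h+2)^{2D+2}$.

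The number $2^h$ has two changes.
Adding or subtracting a power of two modulo $2^{h+1}$ complements one contiguous block of bits, and so creates at most two changes.
Hence $X$ contains the required integers.

The range of $z$ corresponding to $I$ is a disjoint union of $\OO(h)$ sets, each given by a fixed prefix of bits.
The admissible completions of a prefix correspond to the subsets of the remaining positions up to a certain size.
Their number is a sum of binomial coefficients.
To sample, we choose a prefix and a size with probability proportional to the corresponding coefficient, and then a uniform subset of that size.
\end{proof}

\begin{lemma}[{\cite{FS97}, \cite[Theorem 2.2]{CL06}}]
\label{lem:hedge}
Let $g^1,\ldots,g^T$ be arbitrary functions from a set of at most $J$ elements to $[-2,2]$, where $J\geq2$.
Let $\mu^t$ be the distribution proportional to $\exp(-\alpha\sum_{s<t}g^s)$ with $\alpha=\sqrt{\ln J/(2T)}$.
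Then every distribution $\mu^*$ satisfies
$\sum_t\Ex_{\mu^t}(g^t)\leq\sum_t\Ex_{\mu^*}(g^t)+3\sqrt{T\ln J}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
We first show how to find, for a profile of polynomial support, a test whose value is within $\eps N/8$ of the maximum.
For each edge $uv$ we maximize $F_v(x+c(uv))-F_u(x)$ over $x$ by inspecting the steps of both functions.
The maximum lies in $[0,2N]$.
We round these numbers down to multiples of $\eps/8$, compute an MWM by Lemma~\ref{lem:rnc}, and choose the better value of $\iota$.
This takes time $\Ot(1)$.

Next, the value of a fixed test can be written as $\sum_u\Ex_u(g_u)$, where
\begin{align*}
g_u(v,q,\beta):={}&\beta\cdot[\text{there is }u'v\in M\text{ with }q+c(uv)>x_{u'v}+c(u'v)]\\
&-[\text{there is }uv'\in M\text{ with }q>x_{uv'}]+\iota\cdot(1-\beta).
\end{align*}
The function $g_u$ takes values in $[-2,2]$.

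Each row applies Lemma~\ref{lem:hedge} to its at most $J:=2N|X|$ offers with a price in $X$.
We use $T:=\lceil576\,\eps^{-2}\ln J\rceil=\Ot(b/\eps^3)$ rounds.
Let $\mu^t$ be the profile in round $t$.
We draw polynomially many independent offers per row from $\mu^t$ and denote the empirical profile by $\nu^t$.
We then compute a nearly maximal test $\tau^t$ for $\nu^t$, which defines the functions $g^t_u$.
The output is the average $\bar\nu$ of $\nu^1,\ldots,\nu^T$.

A round takes time $\Ot(1)$.
For fixed $u$, $v$ and $\beta$, the sum $\sum_{s<t}g^s_u(v,q,\beta)$ is a step function of $q$ with at most $2t$ steps.
Thus the offers of $u$ fall into polynomially many classes, each of which has constant probability per offer and a price set of the form $X\cap I$.
By Lemma~\ref{lem:prices} we can sample a class and an offer in it.
The class probabilities are computed with polynomially many bits, so the rounding affects the samples only with negligible probability.

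For any test, $g_u$ is a linear combination of at most $6N$ indicators of events ``the offer goes to $v$, has volume $\beta$ and a price above $x$'', with coefficients of absolute value at most 2.
Fix $u$, $v$ and $\beta$.
By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart90}, $S$ samples estimate the probabilities of these events for all $x$ up to $\xi$, except with probability $2e^{-2S\xi^2}$.
We choose $\xi:=\eps/(96N)$ and a sufficiently large polynomial $S$.
Then, with high probability, the values of any test on $\mu^t$ and $\nu^t$ differ by at most $\eps N/8$ for all $t$.

In this case the value of any test on $\bar\nu$ exceeds the average value of $\tau^t$ on $\mu^t$ by at most $\eps N/4$.
We apply Lemma~\ref{lem:hedge} to each row, with $\mu^*$ from Lemma~\ref{lem:exist}.
This bounds the latter average by $\eps N/8+3N\sqrt{\ln J/T}\leq\eps N/4$.
So all tests have value at most $\eps N/2$ on $\bar\nu$.
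We accept $\bar\nu$ if a nearly maximal test has value at most $\eps N/2$, which certifies stability.
\end{proof}

\subparagraph{The effect of the anchors.}
In a stable profile many rows rarely exceed their anchor, and many rows rarely fall below it.

\begin{lemma}
\label{lem:balance}
For a stable profile, each of the sets
\[
W^-:=\{u\in W\mid F_u(a_u)\leq1/4\},\qquad W^+:=\{u\in W\mid F_u(a_u-1)\geq3/4\}
\]
contains at least $|W|/4$ rows.
\end{lemma}
\begin{proof}
The vector $f/2$ is a fractional matching in a bipartite graph.
Hence it is a convex combination of matchings, and all their edges are tight for $p^*$.
For $t\in\mathbb R$ we use these matchings as tests with $x_{uv}=p^*_u+t$ and $\iota=0$.
This yields $\sum_vF_v(p^*_v+t)\leq\sum_ud_uF_u(p^*_u+t)+2\eps N$.
Together with~\eqref{eq:pot} for the potential $p^*+t$ we get
\begin{equation}
\label{eq:above}
\sum_{u\in W}\Ex_u\bigl((\beta-d_u)\cdot[q>p^*_u+t]\bigr)\leq2\eps N .
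\end{equation}
The test with $M=\emptyset$ and $\iota=1$ gives $\sum_{u\in W}\Ex_u(d_u-\beta)\leq\eps N$.
Adding~\eqref{eq:above} for a negative $t$ sufficiently close to 0, we obtain
\begin{equation}
\label{eq:below}
\sum_{u\in W}\Ex_u\bigl((d_u-\beta)\cdot[q<p^*_u]\bigr)\leq3\eps N .
\end{equation}

Let $\lambda_u:=(1+\eta-d_u)/(2\eta)\in[0,1]$.
Then $\sum_{u\in W}\lambda_u=|W|/2$.
Consider~\eqref{eq:above} for $t=0$.
No offer contributes a negative amount, since $q>p^*_u$ and $\beta=1-\eta$ imply $p^*_u<a_u$, and thus $d_u=1-\eta$ by~\eqref{eq:cs}.
If $\lambda_u>0$, then $p^*_u\leq a_u$, so each offer with $q>a_u$ contributes $2\eta\lambda_u$.
Symmetrically, no offer contributes a negative amount to~\eqref{eq:below}, and each offer with $q<a_u$ contributes $2\eta(1-\lambda_u)$.
Consequently, both
\[
\sum_{u\in W}\lambda_uF_u(a_u)\qquad\text{and}\qquad\sum_{u\in W}(1-\lambda_u)\bigl(1-F_u(a_u-1)\bigr)
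\]
are at most $3\eps N/(2\eta)\leq|W|/16$.
The first bound gives $\sum_{u\in W\setminus W^-}\lambda_u\leq|W|/4$, and hence $|W^-|\geq\sum_{u\in W^-}\lambda_u\geq|W|/4$.
The second bound gives the claim for $W^+$ in the same way.
\end{proof}

\section{Optimal Assignments in Sublinear Time}
\label{sec:main}
In this section we prove our main result.

\begin{theorem}
\label{thm:main}
Let $G$ be a bipartite graph with $n$ rows, $n$ columns, a perfect matching and $b$-sparse costs.
An optimal assignment of $G$ can be computed in time $\Ot(b^{1/11}n^{10/11})$.
\end{theorem}

In Sect.\,\ref{sec:reduce} we use a stable profile to pass to a related instance.
In Sect.\,\ref{sec:walks} we choose the anchors such that this step destroys many short walks.
In Sect.\,\ref{sec:sequence} we combine the steps.
We use the parameters
\[
\ell:=2\bigl\lceil(n/b)^{1/11}\bigr\rceil,\qquad \eps:=\ell^{-3},\qquad \delta:=\frac{10^{-6}}{\ell+1},\qquad k:=\Bigl\lceil\frac{257\eps n}{\delta}\Bigr\rceil=\OO(n/\ell^2).
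\]
If $\ell\leq c_0\log(2n)$ for a large constant $c_0$, then $n=\Ot(n/\ell)$ and Lemma~\ref{lem:repair} already proves the theorem.
We therefore assume $\ell>c_0\log(2n)$.
In particular, $n$ and $\ell$ exceed any constant we need.

We also perturb the costs.
Let $e_0,\ldots,e_{m-1}$ be the edges and $B$ the smallest power of two greater than $3n$.
We replace $c(e_j)$ by $B^mc(e_j)+B^j$.
Every integral vector $y\neq0$ with $\|y\|_1\leq3n$ satisfies $0<|\sum_jy_jB^j|<B^m$.
Hence an optimal assignment for the new costs is optimal for the old ones, and the new costs satisfy
\begin{equation}
\label{eq:generic}
\sum_jy_jc(e_j)\neq0\qquad\text{for all integral }y\neq0\text{ with }\|y\|_1\leq3n .
\end{equation}
They are $(b+1)$-sparse.

\subsection{Passing to a related instance}
\label{sec:reduce}
Let $G_i$ be a graph with $N\leq2n$ rows and a perfect matching, for which we have a stable profile.
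We choose $\theta$ uniformly among the numbers $1/3+j\delta\in[1/3,2/3]$, $j\in\mathbb Z$.
The \emph{sign} of a vertex $z$ at $x\in\mathbb R$ is
\[
s_z(x):=\begin{cases}+1&\text{if }F_z(x)\geq\theta+\delta,\\-1&\text{if }F_z(x)\leq\theta-\delta,\\0&\text{otherwise.}\end{cases}
\]
It is nonincreasing in $x$.
There are at least $1/(3\delta)$ choices for $\theta$.
For fixed $z$ and $x$ at most two of them give the sign 0, so
\begin{equation}
\label{eq:zero}
{\Pr}_\theta\bigl(s_z(x)=0\bigr)\leq6\delta .
\end{equation}

For a row $u$ let $\lo(u)$ be the largest integer at which its sign is $+1$.
For a column $v$ let $\hi(v)$ be the smallest integer at which its sign is $-1$.
We define the weights
\[
w(uv):=\hi(v)-\lo(u)-c(uv).
\]
If the sign of $v$ is $-1$ everywhere, we instead choose $\hi(v)$ so small that $w(uv)\leq0$ for all edges at $v$.
An edge is \emph{live} if $w(uv)>0$.
Subtracting vertex values and keeping the positive edges is reminiscent of the decomposition theorem of Kao et al.~\cite{KLST01}.

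\begin{definition}[Successor]
The \emph{successor} $G_{i+1}$ consists of the vertices and live edges of $G_i$ with their costs $c$, together with $k$ new rows and $k$ new columns.
Each new vertex is joined to all vertices of the opposite side by edges of cost 0.
\end{definition}

\begin{lemma}
\label{lem:lift}
The successor $G_{i+1}$ has a perfect matching.
From an optimal assignment of $G_{i+1}$ we can compute an optimal assignment of $G_i$ in time $\Ot(k)$.
\end{lemma}
\begin{proof}
Let $M$ be an MWM of $G_i$ for $w$ that consists of live edges, and let $k'$ be its number of free rows.
We first prove $k'\leq k$.
By duality there are numbers $y_z\geq0$ with $y_u+y_v\geq w(uv)$ for all edges, with equality on $M$ and $y_z=0$ for all free vertices.
Then $p_u:=\lo(u)+y_u$ and $p_v:=\hi(v)-y_v$ define a potential for which $M$ is tight.
From~\eqref{eq:pot} and from stability, respectively, we get
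\[
\sum_{u}F_u(p_u)-\sum_{v}F_v(p_v)\leq\eta N,\qquad\sum_{uv\in M}\bigl(F_v(p_v)-F_u(p_u)\bigr)\leq\eps N .
\]
In the sum of these inequalities the covered vertices cancel.
Each free row has $F_u(p_u)\geq\theta+\delta$ and each free column has $F_v(p_v)\leq\theta-\delta$.
Hence $2\delta k'\leq257\eps N$, and so $k'\leq k$.
Using the new vertices, $M$ extends to a perfect matching of $G_{i+1}$.

Let $G'$ be the graph $G_{i+1}$ with the following changes.
An edge from a new row to an old column $v$ costs $\hi(v)$, and an edge from an old row $u$ to a new column costs $-\lo(u)$.
A perfect matching of $G'$ whose edges between old vertices form the set $M'$ has cost $\sum_v\hi(v)-\sum_u\lo(u)-w(M')$.
Since $M'=M$ is possible, an optimal assignment of $G'$ restricts to an MWM of $G_i$ for $w$.
Such an MWM is extreme in $G_i$, because $w$ and $-c$ differ by a constant on matchings that cover the same vertices.

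Given an optimal assignment of $G_{i+1}$, we drop its edges at new vertices.
The rest is extreme in $G'$ and has at most $2k$ free rows.
We complete it in $G'$ by Lemma~\ref{lem:repair} and again drop the edges at new vertices.
This leaves an extreme matching of $G_i$ with at most $k$ free rows, which we complete by Lemma~\ref{lem:repair}.
\end{proof}

We call an edge $uv$ \emph{violated} if $F_v(x+c(uv))-F_u(x)\geq2\delta$ for some $x$.

\begin{lemma}
\label{lem:signs}
A set of at most $k$ vertices covering all violated edges can be computed in time $\Ot(1)$.
If $uv$ is live and not violated, then $s_u(x)\cdot s_v(x+c(uv))\neq-1$ for all $x$.
\end{lemma}
\begin{proof}
By stability a matching of violated edges has at most $\eps N/(2\delta)\leq k/2$ edges.
We compute a largest one by Lemma~\ref{lem:rnc} and take its endpoints.
If $s_u(x)=-1$ and $s_v(x+c(uv))=+1$, then $uv$ is violated.
If $uv$ is live, $s_u(x)=+1$ and $s_v(x+c(uv))=-1$, then $\hi(v)\leq\lfloor x\rfloor+c(uv)\leq\lo(u)+c(uv)$, which contradicts $w(uv)>0$.
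\end{proof}

\subsection{Destroying short walks}
\label{sec:walks}
We construct graphs $G_0=G,G_1,\ldots$ and maintain a growing set of \emph{marked} vertices, which includes all vertices not in $G$.
Marked vertices remain part of the instances.
Let $H_i$ be the subgraph of $G_i$ induced by the vertices that are unmarked at the start of iteration $i$.
Then $G=H_0\supseteq H_1\supseteq\cdots$.

Iteration $i$ is executed if some ball of radius $\ell/2$ in $H_i$ contains at least $n/4$ rows, where distances count edges.
Let $W$ be the set of rows in such a ball.
For $u,u'\in W$, a \emph{random walk from $u$ to $u'$} is chosen uniformly among the walks from $u$ to $u'$ in $H_i$ with at most $\ell$ edges.
There is at least one such walk.
A \emph{random route} is a random walk between two independent uniform rows of $W$.

Let $\gamma_z$ be the probability that a random route visits $z$.
We call $z$ \emph{busy} if $\gamma_z>1/(4(\ell+1)^2)$.
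Since $\sum_z\gamma_z\leq\ell+1$, at most $4(\ell+1)^3=\OO(n/\ell^2)$ vertices are busy.
The iteration consists of three steps.
\begin{enumerate}
\item Choose $r\in W$ uniformly. Independently for each $u\in W$, let the anchor $a_u$ be the alternating cost of a random walk from $r$ to $u$.
\item Compute a stable profile of $G_i$ for these anchors, choose $\theta$, and construct the successor $G_{i+1}$.
\item Mark the new vertices, the cover from Lemma~\ref{lem:signs}, and the busy vertices.
\end{enumerate}
As long as $N\leq2n$, the assumptions of Sect.\,\ref{sec:profiles} hold.
Powers of the adjacency matrices of $H_i$ and $H_i-z$ count the walks.
They yield the numbers $\gamma_z$ and allow us to sample a random walk edge by edge.
Thus an iteration takes time $\Ot(b\ell^9)$ by Theorem~\ref{thm:profile}, and it marks $\OO(n/\ell^2)$ vertices.

Propagating values from a root along short paths, as in Step~1, is a familiar technique for unique games, cf.~\cite{GT06}.
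The idea of the next proof is as follows.
The anchors are accurate up to the typical alternating cost of a short closed walk.
If almost all walks survived, the signs would locate a potential with the same accuracy, and closed walks of larger cost could not exist.

\begin{lemma}
\label{lem:kill}
Let $N\leq2n$, and let $P$ be a random route of $H_i$, chosen independently of iteration $i$.
With probability at least $10^{-5}$, $P$ is not contained in $H_{i+1}$.
\end{lemma}
\begin{proof}
Choose independent uniform rows $z_1,z_2,z_3\in W$ and independent random walks $P_1$ from $z_1$ to $z_2$, $P_2$ from $z_2$ to $z_3$, and $P_3$ from $z_3$ to $z_1$.
Let $\Delta:=c(P_1)+c(P_2)+c(P_3)$.
Let $\sigma$ be the smallest nonnegative integer with $\Pr(|\Delta|>\sigma)\leq1/100$.
The argument depends on whether $\sigma$ vanishes.

i) $\sigma=0$.
We claim that $\Delta=0$ forces a vertex common to all three walks.
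By~\eqref{eq:generic}, every edge is then traversed an even number of times in total.
Let $E_{jj'}$ be the set of edges that each of $P_j$ and $P_{j'}$ traverses an odd number of times, and let $\partial E_{jj'}$ be its set of vertices of odd degree.
The edges that $P_1$ traverses an odd number of times form the disjoint union of $E_{12}$ and $E_{13}$.
Hence $\partial E_{12}\oplus\partial E_{13}=\{z_1\}\oplus\{z_2\}$, that is,
\[
\{z_1\}\oplus\partial E_{13}=\{z_2\}\oplus\partial E_{12}.
\]
This set has odd size.
By the left-hand side its vertices lie on $P_1$ and $P_3$, and by the right-hand side they lie on $P_2$.
This proves the claim.

For a vertex $z$ let $A_z(u,u')$ be the probability that a random walk from $u$ to $u'$ visits $z$, divided by $|W|$.
The matrix $A_z$ is symmetric.
Thus $z$ lies on all three walks with probability $\operatorname{tr}(A_z^3)\leq\operatorname{tr}(A_z^2)^{3/2}\leq\gamma_z^{3/2}$.
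The sum of these numbers over the vertices that are not busy is at most $\sum_z\gamma_z/(2(\ell+1))\leq1/2$.
As $\Pr(\Delta=0)\geq0.99$, the random route $P_1$ visits a busy vertex with probability at least $0.49$.

ii) $\sigma\geq1$.
Then $\Pr(|\Delta|\geq\sigma)>1/100$.
Choose three further independent uniform rows $u^-,u^+,u\in W$ and independent random walks $P^-$ from $u^-$ to $u$, $P^+$ from $u^+$ to $u$, and $Q$ from $u$ to $z_1$.
All these choices are independent of the iteration, and each of the six walks is a random route.
Let $\mathcal E$ be the event that
\begin{gather*}
u^-\in W^-,\qquad u^+\in W^+,\\
|a_{u^-}+c(P^-)-a_u|\leq\sigma,\qquad|a_{u^+}+c(P^+)-a_u|\leq\sigma,\qquad|\Delta|\geq\sigma .
\end{gather*}
By Lemma~\ref{lem:balance} the first two conditions hold together with probability at least $1/16$.
The number $a_{u^-}+c(P^-)-a_u$ is the alternating cost of a closed walk through $r$, $u^-$ and $u$.
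Unless $u^-=u$, it is generated in the same way as $\Delta$.
So the third condition fails with probability at most $1/100+1/|W|\leq0.015$, and likewise the fourth.
The last condition is independent of the others.
Hence $\Pr(\mathcal E)\geq(1/16-0.03)/100>3\cdot10^{-4}$.

To \emph{carry} a number $x$ along a walk means to inspect, for each prefix $P'$, the sign of the last vertex of $P'$ at $x+c(P')$.
We carry $a_{u^-}$ along $P^-$ and $a_{u^+}-\sigma$ along $P^+$.
We also carry the four numbers $a_u+j\sigma$, $j\in\{-2,-1,0,1\}$, along the concatenation $QP_1P_2P_3$.
This inspects at most $18(\ell+1)$ signs, at positions that do not depend on $\theta$.
By~\eqref{eq:zero}, one of them is 0 with probability at most $108\delta(\ell+1)<2\cdot10^{-4}$.
Thus, with probability at least $10^{-4}$, the event $\mathcal E$ occurs and all inspected signs are nonzero.

Suppose that this happens and that all six walks are contained in $H_{i+1}$.
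Their edges are live and not violated.
By Lemma~\ref{lem:signs} the sign stays the same while a number is carried.
The definitions of $W^-$ and $W^+$ give $s_{u^-}(a_{u^-})=-1$ and $s_{u^+}(a_{u^+}-\sigma)=+1$.
Carrying these numbers to $u$ and using monotonicity, we obtain
\[
s_u(a_u+\sigma)=-1,\qquad s_u(a_u-2\sigma)=+1 .
\]
So two consecutive numbers $x$ and $x+\sigma$ among the four have the signs $+1$ and $-1$ at $u$.
For $y:=x+c(Q)$ it follows that
\[
s_{z_1}(y)=s_{z_1}(y+\Delta)=+1,\qquad s_{z_1}(y+\sigma)=s_{z_1}(y+\sigma+\Delta)=-1 .
\]
Monotonicity yields $y+\Delta<y+\sigma$ and $y<y+\sigma+\Delta$.
This contradicts $|\Delta|\geq\sigma$.

Hence, with probability at least $10^{-4}$, one of the six random routes is not contained in $H_{i+1}$.
The lemma follows from the union bound.
\end{proof}

\begin{lemma}
\label{lem:rounds}
There is $R=\OO(\ell\log n)$ such that, with probability at least $1/2$, the process stops after fewer than $R$ iterations.
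\end{lemma}
\begin{proof}
For rows $u,u'$ of $G$ let $\omega_i(u,u')$ be the number of walks from $u$ to $u'$ in $H_i$ with at most $\ell$ edges.
Let $\Phi_i:=\sum_{u,u'}\ln(1+\omega_i(u,u'))$.
This quantity is nonnegative and never increases, and $\Phi_0=\OO(n^2\ell\log n)$.
Set $R:=\lceil64\cdot10^5\,\Phi_0/n^2\rceil$ and cut the process off after $R$ iterations.
Since $Rk=\OO(n\log n/\ell)$ and $c_0$ is large, we have $N\leq2n$ throughout.

For integers $0\leq\omega'\leq\omega$ with $\omega\geq1$ we have $\ln(1+\omega)-\ln(1+\omega')\geq(\omega-\omega')/(2\omega)$.
By Lemma~\ref{lem:kill}, each executed iteration therefore decreases $\Phi$ by at least $10^{-5}|W|^2/2\geq10^{-5}n^2/32$ in expectation, conditioned on the earlier iterations.
The expected number of executed iterations is thus at most $R/2$, and Markov's inequality proves the claim.
\end{proof}

\subsection{Combining the instances}
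\label{sec:sequence}
When the process stops, all balls are small.
A standard low-diameter decomposition~\cite{LS93,CKR05} then provides a separator.
We include the short proof.

\begin{lemma}
\label{lem:ldd}
Let $H$ be a graph with at most $2n$ vertices.
In time $\Ot(1)$ we can remove $\OO(n\log n/\ell)$ vertices such that each remaining component is contained in a ball of radius $\ell/2$ of $H$.
\end{lemma}
\begin{proof}
Choose a uniform order of the vertices and a uniform $\rho\in\{1,\ldots,\ell/2\}$.
The \emph{center} of $z$ is the first vertex within distance $\rho$ of $z$.
We remove $z$ if its center has distance exactly $\rho$.
If two remaining vertices are adjacent, the center of each is within distance $\rho$ of the other, so their centers coincide.

A vertex $z$ is removed only if $\rho$ is a prefix minimum in the sequence of distances from $z$, listed in the chosen order.
The expected number of distinct prefix minima is at most $\sum_{j\leq2n}1/j$.
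Hence $z$ is removed with probability $\OO(\log n/\ell)$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm has four phases.
\begin{enumerate}
\item Run the process of Sect.\,\ref{sec:walks} until it stops with a graph $G_t$, $t<R$. A run that reaches $R$ iterations counts as a failure.
\item Apply Lemma~\ref{lem:ldd} to $H_t$. Let $Z$ consist of the removed and the marked vertices. For all components of $G_t-Z$ in parallel, recursively compute a matching of minimum cost among those of maximum cardinality.
\item Complete the union of these matchings to an optimal assignment of $G_t$ by Lemma~\ref{lem:repair}.
\item Derive optimal assignments of $G_{t-1},\ldots,G_0$ by Lemma~\ref{lem:lift}.
\end{enumerate}

We have $|Z|=\OO(n\log n/\ell)$, and thus $|Z|\leq n/4$ for large $c_0$.
Since the process has stopped, each component of $G_t-Z$ has fewer than $n/4$ rows.
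As $G_t$ has a perfect matching, the component has at most $n/4+|Z|\leq n/2$ columns.
For the recursive call we pad it to a balanced complete bipartite graph.
The added edges have a common cost, which is a power of two exceeding $2n$ times the largest absolute cost.
An optimal assignment of this graph restricts to the required matching.

The union of these matchings is extreme in $G_t$, because any matching on the same vertices splits along the components.
It is a maximum matching of $G_t-Z$ and so leaves at most $|Z|$ rows of $G_t$ free.
Hence Phase~3 is applicable, and the algorithm is correct.

Phase~1 takes time $R\cdot\Ot(b\ell^9)=\Ot(b\ell^{10})$.
Phases~3 and~4 take time $\Ot(|Z|+Rk)=\Ot(n/\ell)$.
Both bounds are $\Ot(b^{1/11}n^{10/11})$.
At depth $j$ of the recursion an instance has at most $n/2^j$ rows and $(b+j)$-sparse costs, and the exponents grow by $\OO(n^2\log(nb))$ per level.
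The total time is therefore
\[
\Ot\Bigl(\sum_{j\geq0}(b+j)^{1/11}(n/2^j)^{10/11}\Bigr)=\Ot\bigl(b^{1/11}n^{10/11}\bigr).
\]
Padding at most doubles the total number of vertices from one level to the next.
There are at most $\log_2n+1$ levels, so the number of processors is polynomial.
\end{proof}

\subparagraph{Applications.}
Theorem~\ref{thm:main} also yields an MWM for $b$-sparse weights.
We delete the edges of nonpositive weight, negate the other weights, and pad the graph with edges of cost 0.

\begin{corollary}
\label{cor:float}
Let the costs be floating-point numbers with $b$-bit mantissas and arbitrary exponents written in binary.
An optimal assignment can be computed in time $b^{1/11}n^{10/11}$ times a factor polylogarithmic in the input size, with a number of processors polynomial in the input size.
\end{corollary}
\begin{proof}
Each cost is a sum of at most $b$ signed powers of two.
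We sort all occurring exponents, shift the smallest to 0, and shrink each gap larger than $g:=\lceil\log_2(2bn)\rceil+1$ to $g$.
Afterwards $L$ is polynomial in $bn$.

The cost difference of two perfect matchings is a sum of at most $2bn$ signed powers.
Split its terms into blocks at the gaps of size at least $g$.
Shrinking multiplies the sum of each block by a positive factor.
Before and after, the highest block with a nonzero sum outweighs all lower terms.
So the sign of the difference is unchanged.
\end{proof}

For the last statement let the edges have ranks in $\{1,\ldots,m\}$.
A \emph{rank-maximal matching} maximizes the number of edges of rank 1, subject to this the number of edges of rank 2, and so on.
A \emph{lexicographic bottleneck assignment} is a perfect matching that minimizes the number of edges of rank $m$, then of rank $m-1$, and so on.
For distinct ranks, the \emph{lexicographically first} perfect or maximal matching is the one whose sorted list of ranks is lexicographically smallest.

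\begin{corollary}
\label{cor:lex}
In a graph with $n$ vertices the following can be computed in time $\Ot(n^{10/11})$.
\begin{itemize}
\item If the graph is bipartite: a rank-maximal matching and, if a perfect matching exists, a lexicographic bottleneck assignment and the lexicographically first perfect matching.
\item For any graph: the lexicographically first maximal matching.
\end{itemize}
\end{corollary}
\begin{proof}
Let $B$ be the smallest power of two greater than $2n$.
For the three bipartite problems an edge of rank $j$ receives the weight $B^{m-j}$, the cost $B^j$ and the cost $-B^{m-j}$, respectively.
All these numbers are 1-sparse.

For the last problem we create a row and a column for each vertex, and two copies of weight $B^{m-j}$ for the edge of rank $j$.
An MWM of this graph maximizes the number of copies of the first edge, then of the second edge, and so on.
By induction on the rank, it contains both copies of an edge if no previously chosen edge shares a vertex with it, and no copy otherwise.
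\end{proof}

\section{Conclusions}
We showed that the assignment problem with $b$-sparse costs can be solved exactly in randomized parallel time $\Ot(b^{1/11}n^{10/11})$.
This improves the linear bound for floating-point costs with unrestricted exponents, and in particular for rank-maximal and lexicographic matchings.
For lexicographically first maximal matchings it improves the bound $\Ot(\sqrt m)$ of~\cite{FMP00} when $m\geq n^{20/11+\Omega(1)}$.

It remains open whether time $n^{1-\Omega(1)}$ is possible for arbitrary binary costs.
We use sparsity only to sample prices in Lemma~\ref{lem:prices}.
For arbitrary costs the prices of Lemma~\ref{lem:exist} still belong to a set of $N^{\OO(K)}$ signed sums, but finding such a sum in a given interval is a subset sum problem.
Any other method that computes stable profiles in time polynomial in $1/\eps$ and $\log(NL)$ would give a sublinear bound for all costs.

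\end{document}
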